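\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dom}{\mathscr O}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\DD}{\Delta_{\Dir}}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\test}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Functional calculus on rough open sets]{The heat equation on rough open sets and holomorphic functional calculus: the sharp range of weights}
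\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian on $L^p$-spaces weighted by a power of the distance to the boundary. For every open set with a Poincar\'e inequality in boundary layers, we determine all powers for which the operator has a bounded $H^\infty$-calculus of angle zero. They form an open interval, given in terms of harmonic measure, and outside this interval the heat semigroup is not even bounded. We also determine when the domain of the operator is the natural weighted Sobolev space. As an application we find the optimal ranges for Lipschitz domains, which answers a question of Lindemulder, Lorist, Roodenburg and Veraar.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\dom\subsetneq\R^d$ be a nonempty open set and put $\rho(x)=\dist(x,\partial\dom)$. The weights $w_\gamma=\rho^\gamma$ are a standard tool for equations whose data or solutions are singular at $\partial\dom$ (see e.g.\ \cite{Kim,Kry}). For semigroup methods one needs to know for which $\gamma$ the Dirichlet Laplacian $\DD$ has a bounded $H^\infty$-calculus on $L^p(\dom,w_\gamma)$, since this property yields deterministic and stochastic maximal regularity (see \cite{LV,NVW}).

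For Muckenhoupt weights the calculus follows from Gaussian bounds (see \cite{Mar}). Lindemulder and Veraar \cite[Theorem 1.1]{LV} went beyond this class. They showed that on a bounded $C^2$-domain, $-\Delta$ with domain $W^{2,p}_{\Dir}(\dom,w_\gamma)$ has a bounded $H^\infty$-calculus of angle zero if $\gamma\in(-1,2p-1)\setminus\{p-1\}$. Higher order Sobolev spaces on the half space were treated in \cite{LLRV1,Roo}. In \cite{LLRV2}, Lindemulder, Lorist, Roodenburg and Veraar lowered the regularity of the boundary to $C^{1,\lambda}$, and to $C^1$ if $\gamma\in(p-1,2p-1)$. They asked whether $C^1$ can be replaced by Lipschitz in the latter range. Cones with a $C^2$ cross-section, and the corresponding wedges, were treated by Cioica-Licht, Lorist and Werner \cite{CLW}, with mixed weights.

In this paper we find the exact range of $\gamma$ without any smoothness of the boundary. Let $\dom_r=\{x\in\dom:\rho(x)<r\}$. Our only assumption is
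\begin{equation}\label{eq:P}
\|u\|_{L^2}\le Cr\|\nabla u\|_{L^2},\qquad r>0,\ u\in C_c^\infty(\dom_r).\tag{P}
\end{equation}
It holds whenever $\partial\dom$ is porous, and whenever $\dom$ admits Hardy's inequality (see Remark \ref{rem:P}). Thus it covers bounded Lipschitz and John domains, convex domains, and simply connected planar domains.

Let $h_R(x)$ be the harmonic measure of $\dom\cap\partial B(x,R)$ in $\dom\cap B(x,R)$, seen from $x$. This is the probability that Brownian motion started at $x$ leaves $B(x,R)$ before it leaves $\dom$. For $p\in(1,\infty]$ let $\sigma_p=\sigma_p(\dom)$ be the supremum of all $s\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{eq:sigma}
R^{-d/p}\|h_R\|_{L^p(\dom_r\cap B(z,R))}\le C(r/R)^s,\qquad z\in\R^d,\ 0<r\le R.
\end{equation}
For $p\in(1,\infty)$ we set
\[
I_p=I_p(\dom)=(-p\sigma_p,\;p\sigma_{p'}).
\]
For a smooth bounded domain one has $\sigma_p=1+\frac1p$ and $I_p=(-p-1,2p-1)$. Below, $\DD$ is the generator of the Dirichlet heat semigroup on the space in question (see Section \ref{subs:heat}).

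\begin{theorem}\label{thm:main}
Let $\dom$ satisfy \eqref{eq:P}, and let $p\in(1,\infty)$ and $\gamma\in\R$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item the Dirichlet heat semigroup is uniformly bounded on $L^p(\dom,w_\gamma)$;
\item $-\DD$ has a bounded $H^\infty$-calculus of angle zero on $L^p(\dom,w_\gamma)$;
\item $\gamma\in I_p$.
\end{enumerate}
If these hold, then $\gamma-2p\in I_p$ is necessary and sufficient for
\[
D(\DD)=\{u:\ u,\ \rho^{-2}u,\ \rho^{-1}\nabla u,\ \nabla^2u\in L^p(\dom,w_\gamma)\}
\]
to hold together with the estimate $\sum_{j=0}^2\|\rho^{j-2}\nabla^ju\|_{L^p(\dom,w_\gamma)}\lesssim\|\Delta u\|_{L^p(\dom,w_\gamma)}$.
\end{theorem}

The sufficiency statements also hold in Sobolev spaces of any order with values in a UMD space (Theorem \ref{thm:calc}). Condition \eqref{eq:P} cannot be dropped: there is a bounded open set for which (1) holds although the semigroup is not analytic (Example \ref{ex:noP}).

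For Lipschitz domains the optimal ranges are explicit. Put
\[
J_p=(-p-1,2p-1)\cap
\begin{cases}
[-3,\,3p-3],& d\ge3,\\
[-2-\frac p2,\,\frac{5p}2-2],& d=2.
\end{cases}
\]

\begin{theorem}\label{thm:Lip}
Let $d\ge2$ and $p\in(1,\infty)$.
\begin{enumerate}[$(1)$]
\item $-\DD$ has a bounded $H^\infty$-calculus of angle zero on $L^p(\dom,w_\gamma)$ for every bounded Lipschitz domain $\dom\subseteq\R^d$ if and only if $\gamma\in J_p$.
\item Let $\gamma\in(p-1,2p-1)$. The operator $-\Delta$ with domain $W^{2,p}_{\Dir}(\dom,w_\gamma)$ has this property for every bounded Lipschitz domain $\dom\subseteq\R^d$ if and only if
\[
2p-3\le\gamma\le3p-3\quad(d\ge3),\qquad \tfrac{3p}2-2\le\gamma\le\tfrac{5p}2-2\quad(d=2).
\]
\item For each bounded Lipschitz domain there is a $q>2$ such that $I_p=(-p-1,2p-1)$ if $q'\le p\le q$. For bounded convex or $C^1$-domains this holds for all $p$.
\end{enumerate}
\end{theorem}

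In particular, for $p\ge2$ the calculus is bounded on every bounded Lipschitz domain in the whole range $\gamma\in(-1,2p-1)$, including $\gamma=p-1$. The question from \cite{LLRV2}, which includes the description of the domain, has a positive answer for $p=2$ and a negative answer for every other $p$. Further consequences of Theorem \ref{thm:main} are:
\begin{itemize}
\item a bounded $H^\infty$-calculus for all $\gamma\in[-2,2p-2]$ on every open set admitting Hardy's inequality (Proposition \ref{prop:Hardy});
\item weighted $L^q$-$L^p$-maximal regularity for the heat equation (Corollary \ref{cor:heat});
\item a link with Brennan's conjecture on simply connected planar domains (Section \ref{subs:plane}).
\end{itemize}
We do not describe $D(\DD)$ when $\gamma-2p\notin I_p$. For $\gamma\in(-1,p-1)$ and sufficiently smooth boundaries such a description is given in \cite{LLRV2,LV}.

The proofs in \cite{LLRV2,LV} flatten the boundary, and the proof in \cite{CLW} uses precise pointwise heat kernel bounds. Neither tool is available under \eqref{eq:P}. We instead compare $\phi(-\DD)$ with the Fourier multiplier $\phi(-\Delta)$ on Whitney balls. The error is dominated by a single positive operator, which can be controlled by the averages in \eqref{eq:sigma}. A splitting into an unweighted singular integral and a positive error already appears on the half space in \cite[Section 5]{LV}, and the localization of the norms goes back to Krylov \cite{Kry}. The converse, including the endpoints, comes from a self-improvement argument. It is based on Widman's hole-filling technique \cite{Wid} and is in the spirit of the self-improvement of Hardy's inequality in \cite{KZ}.

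Several related results on rough domains do not concern the functional calculus. For the Poisson equation on Lipschitz domains, Jerison and Kenig \cite{JK95} found the sharp range in the unweighted Besov and Bessel potential scales. The range in Theorem \ref{thm:Lip}(2) corresponds to theirs for the smoothness $2-\gamma/p$. Under Hardy's inequality, $L^2$ boundary decay of the heat kernel was proved by Davies \cite{Dav00}, and weighted solvability results were obtained by Kim \cite{Kim} and Seo \cite{Seo}. In particular, \cite{Seo} contains elliptic and $L^p$-$L^p$ parabolic estimates for $\gamma=2p-2$, and for $2p-2-(p-1)\alpha<\gamma<2p-2+\alpha$ if $\rho^\alpha$ is comparable to a superharmonic function. This corresponds to the lower bound for $\sigma_p$ in Proposition \ref{prop:Hardy}.

After the preliminaries, Section \ref{sec:decay} relates $\sigma_p$ to the heat kernel. Sufficiency in Theorem \ref{thm:main} is proved in Section \ref{sec:calc} and necessity in Section \ref{sec:opt}. In Section \ref{sec:ex} we estimate $\sigma_p$ for concrete classes of domains and deduce Theorem \ref{thm:Lip}.

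\subsubsection*{Notation}
Throughout, $X$ is a UMD space, and $p\in(1,\infty)$ unless stated otherwise. We write $p'=p/(p-1)$ and $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\eqsim$, may change from line to line. Functions on $\dom$ are extended by zero when needed.

\section{Preliminaries}

\subsection{Function spaces and weights}
For $k\in\N_0$ and $\gamma\in\R$ let $K^{k,p}_\gamma=K^{k,p}_\gamma(\dom;X)$ be the space of $X$-valued distributions on $\dom$ with
\[
\|u\|_{K^{k,p}_\gamma}=\sum_{|\alpha|\le k}\|\rho^{|\alpha|}D^\alpha u\|_{L^p(\dom,w_\gamma;X)}<\infty .
\]
This is a UMD space, hence reflexive, and $K^{0,p}_\gamma=L^p(\dom,w_\gamma;X)$.

Fix a Whitney covering of $\dom$ by balls $B_i=B(x_i,r_i)$ with $r_i=\rho(x_i)/8$, such that the balls $4B_i$ have bounded overlap. For a ball $B$ of radius $r$ put $|v|_{k,B}=\sum_{|\alpha|\le k}r^{|\alpha|}\|D^\alpha v\|_{L^p(B;X)}$. Then
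\begin{equation}\label{eq:Whitney}
\|u\|_{K^{k,p}_\gamma}^p\eqsim\sum_ir_i^\gamma|u|_{k,B_i}^p\eqsim\sum_ir_i^\gamma|u|_{k,4B_i}^p .
\end{equation}
Truncation with a Whitney partition of unity and mollification show that $\test=C_c^\infty(\dom)\otimes X$ is dense in every finite intersection of these spaces.

We will use the interior elliptic estimates
\begin{equation}\label{eq:interior}
|v|_{k+2,B}\lesssim|v|_{0,2B}+r^2|\Delta v|_{k,2B},\qquad
|v|_{k,B}\lesssim\sum_{n=0}^kr^{2n}|\Delta^nv|_{0,2B},
\end{equation}
which hold whenever the right-hand sides are finite. They follow as in the scalar case from Mihlin's theorem in UMD spaces \cite[Chapter 5]{HNVW1}.

Let $\dom$ be a bounded Lipschitz domain. Hardy's inequality on lines transversal to the boundary gives $W^{1,p}(\dom,w_\beta;X)\hookrightarrow L^p(\dom,w_{\beta-p};X)$ for $\beta>p-1$. For $\beta\in(-1,p-1)$, a function in $W^{1,p}(\dom,w_\beta;X)$ belongs to $L^p(\dom,w_{\beta-p};X)$ if and only if its trace vanishes (see \cite{Kuf} and \cite[Section 3]{LV}). Consequently,
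\begin{equation}\label{eq:KW}
\begin{aligned}
K^{k,p}_\gamma&=W^{k,p}(\dom,w_{\gamma+kp};X),&&\gamma>-1,\\
K^{k+2,p}_{\gamma-2p}&=W^{k+2,p}_{\Dir}(\dom,w_{\gamma+kp};X),&&\gamma\in(p-1,2p-1),
\end{aligned}
\end{equation}
where the subscript $\Dir$ indicates zero trace. These are the spaces used in \cite{LLRV2}.

\subsection{Functional calculus}
An injective operator $A$ with dense domain and dense range is \emph{sectorial of angle zero} if $\lambda(\lambda-A)^{-1}$ exists and is uniformly bounded outside $\overline{\Sigma_\omega}$ for each $\omega>0$. Let $H_0^\infty(\Sigma_\omega)$ consist of the bounded holomorphic functions on $\Sigma_\omega$ with power decay at $0$ and $\infty$. For such $\phi$ one defines $\phi(A)$ by the Cauchy integral over $\partial\Sigma_\nu$, where $0<\nu<\omega$. Then $A$ has a \emph{bounded $H^\infty$-calculus of angle zero} if $\|\phi(A)\|\le C_\omega\|\phi\|_\infty$ for all $\omega\in(0,\pi/2)$ and $\phi\in H^\infty_0(\Sigma_\omega)$. This is the case for $-\Delta$ on $L^p(\R^d;X)$ by \cite[Theorem 10.2.25]{HNVW2}.

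\subsection{The heat semigroup}\label{subs:heat}
Let $L$ be the self-adjoint operator on $L^2(\dom)$ associated with the form $\int|\nabla u|^2$ on $W_0^{1,2}(\dom)$. It is nonnegative and injective. Put $T(z)=e^{-zL}$ and $G_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/(4z)}$.

Let $(b_t)$ be Brownian motion with generator $\Delta$, let $\tau_V$ be its exit time from $V$, and put $\tau=\tau_\dom$. The kernel $H_t$ of $T(t)$ is the transition density of $(b_t)$ killed at time $\tau$. It is symmetric and nonnegative, and
\begin{equation}\label{eq:Hunt}
G_t(x-y)-H_t(x,y)=\mathbb E_y\big[G_{t-\tau}(x-b_\tau);\,\tau<t\big]\ge0
\end{equation}
(see \cite[Chapter 2]{CZ}). We have $h_R(x)=\PP_x(\tau_{B(x,R)}<\tau)$, and we set
\[
U_R(x)=\PP_x(\tau>R^2)=\int_\dom H_{R^2}(x,y)\,dy.
\]
Both functions take values in $[0,1]$ and decrease in $R$.

Let $E=K^{k,p}_\gamma$. We say that \emph{the heat semigroup acts on $E$} if $\|T(t)f\|_E\le C\|f\|_E$ for $f\in\test$ and $0<t\le1$. In this case $T$ extends to a semigroup on $E$, because $\test$ is dense in $E\cap L^2(\dom;X)$. For $f\in\test$ we have
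\[
T(t)f-f=\int_0^tT(s)\Delta f\,ds=\Delta\int_0^tT(s)f\,ds .
\]
Hence the extension is strongly continuous, and its generator $\DD$ satisfies $\test\subseteq D(\DD)$ and $\DD u=\Delta u$ in the sense of distributions. Any assertion about $\DD$ on $E$ includes the assertion that the heat semigroup acts on $E$.

\section{Heat kernel bounds and boundary decay}\label{sec:decay}

In this section $\dom\subsetneq\R^d$ is an arbitrary nonempty open set.

\subsection{Kernel bounds}
The first lemma uses the Phragm\'en--Lindel\"of argument of Davies \cite[Section 3.4]{Dav89}.

\begin{lemma}\label{lem:kernel}
Let $\theta\in(0,\pi/2)$, $\eta\in(0,1)$ and $n\in\N_0$. There is a $c>0$ such that for $z\in\Sigma_\theta$, $x,y\in\dom$ and $R=c|z|^{1/2}$,
\begin{align}
|\partial_z^nH_z(x,y)|&\lesssim|z|^{-n-\frac d2}\,U_R(x)^\eta\,U_R(y)^\eta\,e^{-c|x-y|^2/|z|},\label{eq:k1}\\
|\partial_z^n(H_z(x,y)-G_z(x-y))|&\lesssim|z|^{-n-\frac d2}\,e^{-c\rho(x)^2/|z|}.\label{eq:k2}
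\end{align}
\end{lemma}

\begin{proof}
Since $\theta$ is arbitrary and $U_R$ is monotone in $R$, Cauchy's estimates reduce the proof to $n=0$. Write $T(z)=T(s)T(z-2s)T(s)$ with $0<2s<\re z$. Since $\|H_s(x,\cdot)\|_2\lesssim s^{-d/4}$, the operator $T(z)$ has a kernel $H_z$ which is holomorphic in $z$. Taking $s=\frac14\re z$ gives $|H_z(x,y)|\lesssim(\re z)^{-d/2}$. Using this bound for the middle factor, we obtain
\begin{equation}\label{eq:UU}
|H_z(x,y)|\lesssim(\re z)^{-d/2}\,U_{\sqrt s}(x)\,U_{\sqrt s}(y).
\end{equation}

Suppose that $F$ is holomorphic on $\Sigma_{\pi/2}$ with $|F(z)|\lesssim(\re z)^{-d/2}$, and that $|F(t)|\lesssim t^{-d/2}e^{-D/t}$ for $t>0$, where $D\ge0$. Fix $\theta'\in(\theta,\pi/2)$. The function
\[
z^{d/2}F(z)\exp\Big(\frac{De^{i(\theta'-\pi/2)}}{z\sin\theta'}\Big)
\]
is bounded on the rays $\arg z=0$ and $\arg z=\theta'$, uniformly in $D$. By the Phragm\'en--Lindel\"of theorem in the variable $1/z$, the same bound holds between the rays. Arguing in the same way below the real axis, we get $|F(z)|\lesssim|z|^{-d/2}e^{-cD/|z|}$ on $\Sigma_\theta$.

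Apply this to $F(z)=H_z(x,y)$ with $D=|x-y|^2/4$. A weighted geometric mean of the resulting bound and \eqref{eq:UU} gives \eqref{eq:k1}.

For \eqref{eq:k2} take $F(z)=G_z(x-y)-H_z(x,y)$ and $D=\rho(x)^2/8$. The required bound for $F(t)$ is trivial if $t>\rho(x)^2$. If $t\le\rho(x)^2$, then \eqref{eq:Hunt} gives
\[
0\le F(t)\le\sup_{s<t}(4\pi s)^{-d/2}e^{-\rho(x)^2/(4s)}\lesssim\rho(x)^{-d}e^{-D/t}\le t^{-d/2}e^{-D/t}.\qedhere
\]
\end{proof}

In particular, $\|L^nT(t)\|_{\calL(L^p(\dom))}\lesssim t^{-n}$, with constants independent of $\dom$.

Given $\eta\in(0,1)$ and $c>0$, let $P_R$ be the operator with kernel
\[
P_R(x,y)=R^{-d}\,U_R(x)^\eta\,U_R(y)^\eta\,e^{-c|x-y|^2/R^2}.
\]
For $r\in(0,\infty]$ and $R>0$ put
\[
N_p(r,R)=\sup_{z\in\R^d}R^{-d/p}\|U_R\|_{L^p(\dom_r\cap B(z,R))},
\]
and note that $N_p(r,R)\lesssim1$.

\begin{lemma}\label{lem:block}
We have $\|\one_{\dom_r}P_R\one_{\dom_{r'}}\|_{\calL(L^p(\dom))}\lesssim N_p(r,R)^\eta N_{p'}(r',R)^\eta$.
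\end{lemma}

\begin{proof}
Tile $\R^d$ by a grid of cubes $Q_m$, $m\in\Z^d$, of diameter $R$. Jensen's inequality gives $\|U_R^\eta\|_{L^p(\dom_r\cap Q_m)}\lesssim R^{d/p}N_p(r,R)^\eta$, and likewise for $p'$. By H\"older's inequality,
\[
\|P_R(\one_{\dom_{r'}\cap Q_n}f)\|_{L^p(\dom_r\cap Q_m)}\lesssim e^{-c|m-n|^2}N_p(r,R)^\eta N_{p'}(r',R)^\eta\|f\|_{L^p(Q_n)}.
\]
Now apply Young's inequality on $\Z^d$.
\end{proof}

\subsection{The decay exponent}

\begin{proposition}\label{prop:sigma}
The number $\sigma_p$ does not change if the left-hand side of \eqref{eq:sigma} is replaced by $N_p(r,R)$, or by $\|\one_{\dom_r}T(R^2)\|_{\calL(L^p(\dom))}$.
\end{proposition}

\begin{proof}
For $\delta\in(0,1]$, both $\PP_x(\tau_{B(x,\delta R)}\ge R^2)$ and $\PP_x(\tau_{B(x,R)}\le\delta^2R^2)$ are at most $Ce^{-c/\delta^2}$. Therefore
\[
U_R\le h_{\delta R}+Ce^{-c/\delta^2}\qquad\text{and}\qquad h_R\le U_{\delta R}+Ce^{-c/\delta^2}.
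\]
Assume \eqref{eq:sigma}, and cover $B(z,R)$ by $C\delta^{-d}$ balls of radius $\delta R$. The first inequality gives $N_p(r,R)\lesssim(r/\delta R)^s+e^{-c/\delta^2}$. With $\delta=(r/R)^\varepsilon$ we obtain $N_p(r,R)\lesssim(r/R)^{(1-\varepsilon)s}$ for every $\varepsilon\in(0,1)$. The second inequality gives the converse in the same way.

By \eqref{eq:k1} and Lemma \ref{lem:block} with $r'=\infty$, we have $\|\one_{\dom_r}T(R^2)\|\lesssim N_p(r,cR)^\eta$ for every $\eta\in(0,1)$. Conversely, $H_t\le G_t$ implies that $U_R\le T(R^2)\one_{B(z,2R/\delta)}+Ce^{-c/\delta^2}$ on $B(z,R)$. Hence
\[
N_p(r,R)\lesssim\delta^{-d/p}\|\one_{\dom_r}T(R^2)\|+e^{-c/\delta^2},
\]
and we again take $\delta=(r/R)^\varepsilon$.
\end{proof}

All three quantities are bounded, so the restriction $r\le R$ may be omitted. H\"older's inequality in \eqref{eq:sigma} shows that
\begin{equation}\label{eq:concave}
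\sigma_p\ge(1-\theta)\sigma_{p_0}+\theta\sigma_{p_1},\qquad \tfrac1p=\tfrac{1-\theta}{p_0}+\tfrac\theta{p_1},\quad p_0,p_1\in(1,\infty],\ \theta\in(0,1),
\end{equation}
and that $\sigma_p$ decreases in $p$. In particular, the numbers $\sigma_p$ with $p\in(1,\infty)$ are either all positive or all zero.

\begin{proposition}\label{prop:P}
Condition \eqref{eq:P} holds if and only if $\sigma_2>0$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:P}. For $u\in W^{1,2}_0(\dom)$ put $F(r)=\int_{\dom_r}|u|^2$. Applying \eqref{eq:P} to $u\min\{1,(2-\rho/r)_+\}\in W^{1,2}_0(\dom_{3r})$, we find a constant $C\ge1$ with
\[
F(r)\le C\big(F(2r)-F(r)+r^2\|\nabla u\|_2^2\big).
\]
Thus $F(r)\le\vartheta F(2r)+r^2\|\nabla u\|_2^2$, where $\vartheta=C/(C+1)\in[\frac12,1)$. Iteration gives $F(2^{-n}R)\le\vartheta^n(\|u\|_2^2+R^2\|\nabla u\|_2^2)$. For $u=T(R^2)f$ the right-hand side is at most $2\vartheta^n\|f\|_2^2$. So $\sigma_2>0$ by Proposition \ref{prop:sigma}.

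Conversely, if $\sigma_2>0$, choose $\Lambda$ such that $\|\one_{\dom_r}T(\Lambda r^2)\|_{\calL(L^2)}\le\frac12$ for all $r$. For $u\in C_c^\infty(\dom_r)$ the spectral theorem gives
\[
\tfrac12\|u\|_2^2\le(u-T(\Lambda r^2)u,u)\le\Lambda r^2\|\nabla u\|_2^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:P}
Condition \eqref{eq:P} follows at once from Hardy's inequality
\begin{equation}\label{eq:Hardy}
\|u/\rho\|_{L^2}\le C\|\nabla u\|_{L^2},\qquad u\in C_c^\infty(\dom).
\end{equation}
It also holds if $\partial\dom$ is porous, that is, if for some $\varepsilon>0$ every ball of radius $R$ contains a ball of radius $\varepsilon R$ which misses $\partial\dom$. Indeed, $u\in C_c^\infty(\dom_r)$ then vanishes on a ball of radius $r$ in each cube of side $4r/\varepsilon$, and one can sum the Poincar\'e inequalities on such cubes.
\end{remark}

\section{\texorpdfstring{$\DD$}{The Dirichlet Laplacian} on general open sets}\label{sec:calc}

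\subsection{Main results}
By Proposition \ref{prop:P}, the interval $I_p$ is nonempty exactly when \eqref{eq:P} holds.

\begin{theorem}\label{thm:calc}
Let $k\in\N_0$, $\gamma\in I_p$ and $E=K^{k,p}_\gamma(\dom;X)$.
\begin{enumerate}[$(1)$]
\item $-\DD$ has a bounded $H^\infty$-calculus of angle zero on $E$.
\item If also $\gamma-2p\in I_p$, then $D(\DD)=E\cap K^{k+2,p}_{\gamma-2p}$, and $\|u\|_{K^{k+2,p}_{\gamma-2p}}\eqsim\|\Delta u\|_E$ for $u\in D(\DD)$.
\item If $\dom$ is bounded, then the heat semigroup is exponentially stable on $E$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Heat equation]\label{cor:heat}
Let $\dom$ be bounded, $k\in\N_0$, $\gamma,\gamma-2p\in I_p$, $q\in(1,\infty)$ and $v\in A_q(\R)$. For each $f\in L^q(\R_+,v;K^{k,p}_\gamma)$, the problem $u'-\Delta u=f$, $u(0)=0$, has a unique solution
\[
u\in W^{1,q}(\R_+,v;K^{k,p}_\gamma)\cap L^q(\R_+,v;K^{k+2,p}_{\gamma-2p}),
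\]
and $u$ depends continuously on $f$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:calc}, $-\DD$ is invertible, has domain $K^{k+2,p}_{\gamma-2p}$, and has a bounded $H^\infty$-calculus of angle zero. The time derivative with zero initial value has a bounded $H^\infty$-calculus of angle at most $\pi/2$ on $L^q(\R_+,v;K^{k,p}_\gamma)$. By the Dore--Venni theorem the sum is invertible on the intersection of the domains. The last two facts are stated in \cite[Section 2]{LV}.
\end{proof}

\subsection{A positive operator}
Parts (1) and (2) of Theorem \ref{thm:calc} both rest on the following lemma.

\begin{lemma}\label{lem:positive}
Let $\kappa\in\{0,2\}$ and $\gamma,\gamma-\kappa p\in I_p$. There is an $\eta\in(0,1)$ such that for every $c>0$ the operator $\mathcal P_\kappa$ with kernel
\[
\mathcal P_\kappa(x,y)=\int_0^\infty R^\kappa e^{-c(\rho(x)^2+\rho(y)^2)/R^2}P_R(x,y)\,\frac{dR}R
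\]
is bounded from $L^p(\dom,w_\gamma)$ to $L^p(\dom,w_{\gamma-\kappa p})$.
\end{lemma}

\begin{proof}
Choose $a\in(0,\sigma_p)$ and $b\in(0,\sigma_{p'})$ with $\kappa-a<\gamma/p<b$. Then choose $\eta$ with $a<\eta\sigma_p$ and $b<\eta\sigma_{p'}$. Let $S_j=\{x\in\dom:2^{j-1}\le\rho(x)<2^j\}$ for $j\in\Z$. Since $a+b>\kappa$, Lemma \ref{lem:block} and Proposition \ref{prop:sigma} give, with $m=\max\{j,l\}$,
\[
\|\one_{S_j}\mathcal P_\kappa\one_{S_l}\|_{\calL(L^p)}\lesssim\int_0^\infty R^{\kappa-a-b}\,2^{ja+lb}e^{-c4^{m}/R^2}\,\frac{dR}R\eqsim2^{ja+lb+m(\kappa-a-b)}.
\]
Therefore
\[
2^{j(\frac\gamma p-\kappa)}\,\|\one_{S_j}\mathcal P_\kappa\one_{S_l}\|_{\calL(L^p)}\,2^{-l\frac\gamma p}\lesssim
\begin{cases}
2^{-(j-l)(b-\frac\gamma p)},&j\ge l,\\
2^{-(l-j)(a+\frac\gamma p-\kappa)},&j\le l.
\end{cases}
\]
Young's inequality on $\Z$ completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:calc}}

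\begin{proof}[Proof of part $(1)$]
Fix $\omega\in(0,\pi/2)$. The main point is to show that
\begin{equation}\label{eq:apriori}
\|\phi(L)f\|_E\lesssim\|\phi\|_\infty\|f\|_E,\qquad \phi\in H_0^\infty(\Sigma_\omega),\ f\in\test.
\end{equation}
We may assume $\|\phi\|_\infty=1$.

\medskip
{\em Step 1: Representation by the semigroup.}
Let $\nu=\omega/2$ and $\theta=(\pi-\nu)/2$. For $\lambda=re^{\pm i\nu}$ and $\mu>0$ we have $\re(e^{\pm i\theta}\lambda)=-r\sin(\nu/2)$ and
\[
(\mu-\lambda)^{-1}=e^{\pm i\theta}\int_0^\infty e^{-te^{\pm i\theta}(\mu-\lambda)}\,dt.
\]
Inserting this in Cauchy's formula gives
\begin{equation}\label{eq:repr}
\phi(\mu)=\sum_\pm\int_0^\infty m_\pm(t)\,e^{-te^{\pm i\theta}\mu}\,dt,
\end{equation}
where $|m_\pm(t)|\le\int_0^\infty|\phi(re^{\pm i\nu})|e^{-tr\sin(\nu/2)}\,dr$. In particular $m_\pm\in L^1(\R_+)$ and $|m_\pm(t)|\lesssim1/t$.

\medskip
{\em Step 2: Comparison with $\R^d$.}
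Choose $\zeta_i\in C_c^\infty(4B_i)$ with $0\le\zeta_i\le1$, $\zeta_i=1$ on $3B_i$ and $|D^\alpha\zeta_i|\lesssim r_i^{-|\alpha|}$. Put
\[
u_i=\phi(-\Delta)(\zeta_if),\qquad v_i=\phi(L)f-u_i,
\]
where $\phi(-\Delta)$ acts on $\R^d$. This operator is bounded on $L^p(\R^d;X)$ and commutes with derivatives, so
\begin{equation}\label{eq:ui}
|u_i|_{k,B_i}\lesssim|f|_{k,4B_i}.
\end{equation}

Let $0\le n\le k$. By \eqref{eq:repr} and the heat equation, for almost all $x\in2B_i$,
\[
\Delta^nv_i(x)=\sum_\pm\int_0^\infty m_\pm(t)\int_\dom\partial_z^n\big[H_z(x,y)-\zeta_i(y)G_z(x-y)\big]_{z=te^{\pm i\theta}}f(y)\,dy\,dt.
\]
Write the bracket as $(1-\zeta_i(y))H_z+\zeta_i(y)(H_z-G_z)$. In the first term $y\notin3B_i$, so $r_i\le|x-y|$, $\rho(x)\le10|x-y|$ and $\rho(y)\le11|x-y|$. Consequently, for some $c'>0$,
\[
r_i^{2n}t^{-n}e^{-c|x-y|^2/t}\lesssim e^{-c'(|x-y|^2+\rho(x)^2+\rho(y)^2)/t}.
\]
We estimate this term by \eqref{eq:k1}, with $\eta$ as in Lemma \ref{lem:positive}. For the second term we use \eqref{eq:k2} and $\int_0^\infty t^{-n-d/2}e^{-cr_i^2/t}\frac{dt}t\eqsim r_i^{-2n-d}$. With $g=\|f(\cdot)\|_X$ this gives
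\[
r_i^{2n}\|\Delta^nv_i(x)\|_X\lesssim\mathcal P_0g(x)+r_i^{-d}\int_{4B_i}g(y)\,dy,\qquad x\in2B_i.
\]
By \eqref{eq:interior} and \eqref{eq:ui},
\[
|\phi(L)f|_{k,B_i}\lesssim\|\mathcal P_0g\|_{L^p(2B_i)}+|f|_{k,4B_i}.
\]
Now \eqref{eq:apriori} follows from \eqref{eq:Whitney} and Lemma \ref{lem:positive}.

\medskip
{\em Step 3: Passing to the generator.}
For $\phi\in H^\infty(\Sigma_\omega)$ apply \eqref{eq:apriori} to $\phi_n(z)=\phi(z)(z/(1+z)^2)^{1/n}$. Since $L$ is injective, $\phi_n(L)f\to\phi(L)f$ in $L^2(\dom;X)$. Since $E$ is reflexive, \eqref{eq:apriori} therefore holds for $\phi$ as well.

In particular, $T(z)$ is uniformly bounded on $E$ in every sector $\Sigma_{\theta'}$ with $\theta'<\pi/2$. It is holomorphic there by \cite[Theorem A.7]{ABHN}. Hence $A=-\DD$ satisfies the resolvent estimates for angle zero. Resolvents are Laplace transforms of the semigroup along rays, so those of $A$ and $L$ agree on $\test$.

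By reflexivity, $E=N(A)\oplus\overline{R(A)}$, and the projection onto $N(A)$ is the strong limit of $\lambda(\lambda+A)^{-1}$ as $\lambda\downarrow0$ (see \cite[Section 10.1]{HNVW2}). It vanishes on $\test$ because $L$ is injective. So $A$ is sectorial of angle zero, and $\phi(A)=\phi(L)$ on $\test$ for $\phi\in H_0^\infty(\Sigma_\omega)$. Thus \eqref{eq:apriori} proves (1).
\end{proof}

\begin{proof}[Proof of parts $(2)$ and $(3)$]
(2): We first show that the operator with kernel $\int_0^\infty H_t(x,y)\,dt$ is bounded from $L^p(\dom,w_\gamma)$ to $L^p(\dom,w_{\gamma-2p})$. If $|x-y|\ge\rho(x)/2$ or $t\ge\rho(x)^2$, then $\rho(x)^2+\rho(y)^2\lesssim t+|x-y|^2$. By \eqref{eq:k1}, this part of the kernel is dominated by a multiple of $\mathcal P_2(x,y)$, and Lemma \ref{lem:positive} applies. For $x\in S_j$, the remaining part vanishes unless $y\in S_{j-1}\cup S_j\cup S_{j+1}$. It is at most $\int_0^{4^j}G_t(x-y)\,dt$, a convolution kernel of mass $4^j$, so it also has the required mapping property.

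It follows that $(\lambda-\DD)^{-1}:E\to L^p(\dom,w_{\gamma-2p};X)$ is bounded uniformly in $\lambda>0$. For $u\in D(\DD)$ we apply this to $\lambda u-\Delta u$ and let $\lambda\downarrow0$. This gives $\|u\|_{K^{0,p}_{\gamma-2p}}\lesssim\|\Delta u\|_E$. By \eqref{eq:interior} and \eqref{eq:Whitney} we obtain $\|u\|_{K^{k+2,p}_{\gamma-2p}}\lesssim\|\Delta u\|_E$.

Conversely, $\Delta:K^{k+2,p}_{\gamma-2p}\to E$ is bounded, $\test$ is dense in $E\cap K^{k+2,p}_{\gamma-2p}$, and $\DD$ is closed. Hence
\begin{equation}\label{eq:minimal}
E\cap K^{k+2,p}_{\gamma-2p}\subseteq D(\DD).
\end{equation}
This inclusion does not require $\gamma-2p\in I_p$.

(3): The semigroup is exponentially stable on $L^2(\dom)$ and contractive on $L^1(\dom)$ and $L^\infty(\dom)$. So it is exponentially stable on $L^p(\dom)$. It is uniformly bounded on $L^p(\dom,w_{(1+\varepsilon)\gamma})$ for small $\varepsilon>0$, since $I_p$ is open. Interpolation with change of measure gives exponential stability on $L^p(\dom,w_\gamma)$, and positivity extends this to $K^{0,p}_\gamma(\dom;X)$. Finally, $T(1)$ maps $K^{0,p}_\gamma$ boundedly into $E$ by analyticity, \eqref{eq:interior} and the boundedness of $\rho$.
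\end{proof}

\section{Optimality of the range}\label{sec:opt}

\subsection{Self-improvement of weighted estimates}
In this section $X=\C$. We write $\|f\|=\|f\|_{L^p(\dom)}$ and $\|f\|_{(s)}=\|\rho^{-s}f\|$. The strict inequality in the next result is what excludes the endpoints of $I_p$.

\begin{proposition}\label{prop:self}
Assume \eqref{eq:P}. Let $s>0$ and $\beta\in\R$, and suppose that
\begin{equation}\label{eq:hyp}
\|T(t)f\|_{(s)}\le Mt^{(\beta-s)/2}\|f\|_{(\beta)},\qquad 0\le f\in C_c^\infty(\dom),
\end{equation}
for all $t>0$. Then $s<\sigma_p$. If $\dom$ is bounded, it suffices to assume \eqref{eq:hyp} for $t\le1$.
\end{proposition}

\begin{proof}
By approximation and monotone convergence, \eqref{eq:hyp} extends to all measurable $f\ge0$. By Propositions \ref{prop:sigma} and \ref{prop:P} there are $a,C_0>0$ with
\begin{equation}\label{eq:seed}
\|\one_{\dom_r}T(t)\|_{\calL(L^p)}\le C_0(r/\sqrt t)^a,\qquad r,t>0.
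\end{equation}
Using \eqref{eq:hyp} only for $t\le1$, we will find $s_1>s$ and $C$, depending only on $d,p,s,\beta,M,a,C_0$, such that
\begin{equation}\label{eq:goal}
\|T(1)f\|_{(s_1)}\le C\|f\|,\qquad f\in L^p(\dom).
\end{equation}
This suffices. Indeed, \eqref{eq:hyp} and \eqref{eq:seed} are invariant under dilations of $\dom$. So \eqref{eq:goal} gives $\|\one_{\dom_r}T(R^2)\|\le C(r/R)^{s_1}$, and $\sigma_p\ge s_1$ by Proposition \ref{prop:sigma}. In the bounded case we obtain this bound for $R\le1$, and it extends to $R>1$ by exponential stability on $L^p(\dom)$.

Let $0\le f\in L^p(\dom)$, $0<r\le1$ and $t_n=2^{-n}r^2$. Given measurable sets $V_n\subseteq\dom$, define
\[
f_0=f,\qquad f_n=\one_{V_n}T(t_n)f_{n-1},\qquad g_n=\one_{\dom\setminus V_n}T(t_n)f_{n-1}.
\]
Since $T(t_{n-1})f_{n-1}=T(t_n)g_n+T(t_n)f_n$, we have
\begin{equation}\label{eq:tele}
T(r^2)f=\sum_{n=1}^NT(t_n)g_n+T(t_N)f_N.
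\end{equation}
We use this identity for two choices of $(V_n)$.

\medskip
{\em Step 1: Data close to the boundary.} We claim that
\begin{equation}\label{eq:step1}
\|T(r^2)f\|_{(s)}\lesssim r^{-s}\|(1+\rho/r)^{|\beta|}f\|.
\end{equation}
For $\beta\le0$ this is immediate from \eqref{eq:hyp}. For $\beta>0$ take $V_n=\dom_{2^{-n}r}$. By \eqref{eq:seed}, $\|f_n\|\le C_02^{-na/2}\|f_{n-1}\|$, and so $\|f_n\|\le C_0^n2^{-an^2/4}\|f\|$. Since $\rho\ge2^{-n}r$ where $g_n\neq0$, \eqref{eq:hyp} gives
\[
\|T(t_n)g_n\|_{(s)}\le M2^{n(\beta+s)/2}r^{-s}\|f_{n-1}\|.
\]
These bounds sum to at most $Cr^{-s}\|f\|$. The last term in \eqref{eq:tele} tends to zero in $L^p(\dom)$, and the claim follows.

\medskip
{\em Step 2: Data far from the boundary.} Suppose that $f$ vanishes on $\dom_{\Lambda r}$, where $\Lambda\ge4$. Take
\[
V_n=\{x\in\dom:\rho(x)\ge\tfrac12(1+2^{-n/4})\Lambda r\},\qquad n\ge0.
\]
Then $f_{n-1}$ vanishes outside $V_{n-1}$, $\|f_{n-1}\|\le\|f\|$, and $\dist(V_{n-1},\dom\setminus V_n)\ge c2^{-n/4}\Lambda r$. From $H_t\le G_t$ we get $\|g_n\|\lesssim\exp(-c2^{n/2}\Lambda^2)\|f\|$. Since $g_n$ vanishes outside $\dom_{\Lambda r}$, \eqref{eq:step1} at time $t_n$ gives
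\[
\|T(t_n)g_n\|_{(s)}\lesssim r^{-s}2^{ns/2}(1+2^{n/2}\Lambda)^{|\beta|}\exp(-c2^{n/2}\Lambda^2)\|f\|.
\]
Moreover, $\one_{\dom_r}T(t_N)f_N\to0$ in $L^p(\dom)$, because $\dist(\dom_r,V_N)\ge r$. Summing in \eqref{eq:tele} yields
\[
\|\one_{\dom_r}T(r^2)f\|_{(s)}\lesssim r^{-s}e^{-c\Lambda^2}\|f\|.
\]

For general $f\geq0$ we apply this on the sets $\{2^jr\le\rho<2^{j+1}r\}$, $j\ge2$, and apply \eqref{eq:step1} on $\dom_{4r}$. We obtain
\begin{equation}\label{eq:step2}
\|\one_{\dom_r}T(r^2)f\|_{(s)}\lesssim r^{-s}\|(1+\rho/r)^{-2s}f\|\le\big\|\min\{\rho/r,r/\rho\}^sf\big\|_{(s)}.
\end{equation}
Since $T$ is contractive on $L^p(\dom)$, the first inequality also implies
\begin{equation}\label{eq:smooth}
\|T(t)f\|_{(s)}\lesssim\min\{t,1\}^{-s/2}\|f\|,\qquad t>0.
\end{equation}

\medskip
{\em Step 3: Improving the exponent.} Let $f\ge0$ with $\|f\|=1$. Fix an integer $m\ge s$ and put
\[
v=\int_0^\infty t^{m-1}e^{-t}T(t)f\,dt=(m-1)!\,(1+L)^{-m}f.
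\]
By \eqref{eq:smooth}, the measure $d\mu=\rho^{-sp}v^p\,dx$ satisfies $\mu(\dom)\lesssim1$. For $0<r\le1$,
\[
T(r^2)v=\int_{r^2}^\infty(t-r^2)^{m-1}e^{r^2-t}T(t)f\,dt\ge2^{1-m}\int_{2r^2}^\infty t^{m-1}e^{-t}T(t)f\,dt.
\]
Therefore $v\le2^{m-1}T(r^2)v+\int_0^{2r^2}t^{m-1}T(t)f\,dt$. By \eqref{eq:smooth}, the last integral has $\|\cdot\|_{(s)}$-norm at most $Cr^{2m-s}\le Cr^s$. Applying \eqref{eq:step2} to $v$, we find
\begin{equation}\label{eq:hole}
\mu(\dom_r)\le C_1\int_\dom\min\{\rho/r,r/\rho\}^{sp}\,d\mu+C_1r^{sp},\qquad 0<r\le1.
\end{equation}

Let $0<\varepsilon\le sp/2$ and $\delta\in(0,1)$. Put $\rho_\delta=\max\{\rho,\delta\}$ and $Y_\delta=\int\rho_\delta^{-\varepsilon}d\mu<\infty$. Multiply \eqref{eq:hole} by $\varepsilon r^{-\varepsilon-1}$ and integrate over $r\in(\delta,1)$. On the left we get $\int(\rho_\delta^{-\varepsilon}-1)_+\,d\mu$. For $r\ge\delta$ we have $r^{-\varepsilon}\le\rho_\delta^{-\varepsilon}\max\{1,\rho/r\}^\varepsilon$, and hence
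\[
\int_\delta^1\min\{\rho/r,r/\rho\}^{sp}\,r^{-\varepsilon}\,\frac{dr}r\le\rho_\delta^{-\varepsilon}\int_0^\infty\min\{\rho/r,r/\rho\}^{sp/2}\,\frac{dr}r=\frac4{sp}\rho_\delta^{-\varepsilon}.
\]
Thus $Y_\delta-\mu(\dom)\le\frac{4C_1\varepsilon}{sp}Y_\delta+C_1$. Choose $\varepsilon$ with $8C_1\varepsilon\le sp$ and let $\delta\downarrow0$. We obtain $\|v\|_{(s_1)}\lesssim1$ for $s_1=s+\varepsilon/p$.

By positivity, $\|(1+L)^{-m}f\|_{(s_1)}\lesssim\|f\|$ for all $f\in L^p(\dom)$. Since $(1+L)^mT(1)$ is bounded on $L^p(\dom)$ by Lemma \ref{lem:kernel}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (3)$\Rightarrow$(2) is contained in Theorem \ref{thm:calc}, and (2)$\Rightarrow$(1) follows from sectoriality.

Assume (1). By Proposition \ref{prop:P} we have $0\in I_p$. If $\gamma<0$, then \eqref{eq:hyp} holds with $s=\beta=-\gamma/p$, so $\gamma>-p\sigma_p$. If $\gamma>0$, then by duality $T$ is uniformly bounded on $L^{p'}(\dom,w_{-\gamma p'/p})$, and the previous case gives $\gamma/p<\sigma_{p'}$. This proves (3).

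Now let $\gamma\in I_p$. The condition $\gamma-2p\in I_p$ is sufficient for the final assertion by Theorem \ref{thm:calc}(2). Conversely, that assertion and bounded analyticity give
\[
\|\rho^{-2}T(t)f\|_{L^p(\dom,w_\gamma)}\lesssim t^{-1}\|f\|_{L^p(\dom,w_\gamma)}.
\]
This is \eqref{eq:hyp} with $s=2-\gamma/p$ and $\beta=-\gamma/p$. Hence $s<\sigma_p$, by Proposition \ref{prop:self} if $s>0$ and trivially otherwise. This means that $\gamma-2p\in I_p$.
\end{proof}

\begin{remark}\label{rem:bounded}
Let $\dom$ be bounded and satisfy \eqref{eq:P}. The proof shows that $\gamma\in I_p$ as soon as the heat semigroup acts on $L^p(\dom,w_\gamma)$. If in addition $D(\DD)\subseteq L^p(\dom,w_{\gamma-2p})$, then $\gamma-2p\in I_p$. Indeed, $\DD$ is invertible, so the closed graph theorem provides the estimate for $\rho^{-2}u$ used above.
\end{remark}

\subsection{The role of condition (P)}
Removing a discrete set from a planar domain changes $\rho$ but not the heat kernel. We use this to show that (1) does not imply (2) in Theorem \ref{thm:main} for arbitrary open sets.

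\begin{example}\label{ex:noP}
There are a bounded open set $\dom\subseteq\R^2$ and $\gamma\in(0,1)$ such that the heat semigroup on $L^2(\dom,w_\gamma)$ is uniformly bounded but not analytic.
\end{example}

\begin{proof}
Let $a=\pi/16$ and $\gamma=2a/\log2\in(0,1)$. Tile the plane by dyadic squares, of side $\ell=2^{-j}$ in $\{j\le x_1<j+1\}$ for $j\in\N_0$, and of side $\ell=1$ in $\{x_1<0\}$. Let $Z$ be the set of vertices. For $n\in\{1,2,\dots,\infty\}$ let $Q_n=(0,n)\times(0,16)$ and $\dom^n=Q_n\setminus Z$. Since $Z$ is closed and polar, the heat semigroup $T_n$ of $\dom^n$ is that of $Q_n$. On $\dom^n$ we have
\[
w_\gamma\eqsim e^{-2ax_1}v_n,\qquad\text{where }v_n=\big(\dist(\cdot,Z\cup\partial Q_n)/\ell\big)^\gamma\le1.
\]

Near each tile, $v_n^{-1}$ is comparable to a sum of boundedly many functions $(\dist(\cdot,F)/\ell)^{-\gamma}$. Here $\ell$ is the side of that tile, and $F$ is a point or a side of $Q_n$. As $\gamma<1$, these functions are uniformly in $A_1(\R^2)$. Thus $v_n$ satisfies the $A_2$-condition on discs that meet a tile of side at least their radius, and $v_n^{\pm1}$ has bounded averages on tiles. Any other disc is covered by tiles of comparable total area. Hence $\sup_n[v_n]_{A_2}<\infty$.

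Let $\widetilde T_n(t)=e^{-ax_1}T_n(t)e^{ax_1}$. Its kernel is at most
\[
G_t(x_1-y_1+2at)\cdot e^{a^2t}H_t^{(0,16)}(x_2,y_2),
\]
where both kernels are one-dimensional. The first Dirichlet eigenvalue of $(0,16)$ is $a^2$, so $\widetilde T_n$ is contractive on $L^2$. For $t\le1$ the kernel is at most $CG_{2t}(x-y)$, so $\widetilde T_n(t)$ is uniformly bounded on $L^2(v_n)$ for these $t$. Moreover, $\widetilde T_n(1)$ maps $L^2(v_n)$ boundedly into $L^2$, since $v_n^{-1}$ has bounded integrals over unit squares. As $L^2\hookrightarrow L^2(v_n)$, we conclude that
\begin{equation}\label{eq:unif}
\sup_{n}\sup_{t>0}\|T_n(t)\|_{\calL(L^2(\dom^n,w_\gamma))}<\infty.
\end{equation}

For $0<\re\zeta<a$, the function $u=\sinh(\zeta x_1)\sin(ax_2)$ belongs to $L^2(\dom^\infty,w_\gamma)$ and satisfies $T_\infty(t)u=e^{t(\zeta^2-a^2)}u$. Letting $\zeta\to a+i\xi$, we see that the spectrum of $-\DD$ contains $\xi^2-2ia\xi$ for all $\xi\in\R$. This parabola lies in no sector of angle less than $\pi/2$. So $T_\infty$ is not a bounded analytic semigroup.

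Finally, let $\dom$ be a bounded union of translates of the sets $4^{-n}\dom^n$, $1\le n<\infty$, with disjoint closures. Its heat semigroup is uniformly bounded on $L^2(\dom,w_\gamma)$ by \eqref{eq:unif} and scaling. If it were analytic, then for some $\theta>0$ the operators $T_n(z)$ would be uniformly bounded for $z\in\Sigma_\theta$ with $|z|\le16^n$. For $f\in C_c^\infty(\dom^\infty)$ we have $T_n(z)f\to T_\infty(z)f$ in $L^2$, by monotone convergence of the real-time kernels and Vitali's theorem. By Fatou's lemma, $T_\infty$ would be bounded analytic on $L^2(\dom^\infty,w_\gamma)$, a contradiction.
\end{proof}

\section{\texorpdfstring{$\DD$}{The Dirichlet Laplacian} on Lipschitz and other rough domains}\label{sec:ex}

\subsection{Open sets admitting Hardy's inequality}

\begin{proposition}\label{prop:Hardy}
If \eqref{eq:Hardy} holds, then $\sigma_p>\frac2p$ and $\sigma_p\ge\frac2p+\frac{\sigma_\infty}{p'}$. In particular, $[-2,2p-2]\subseteq I_p$, and the domain description in Theorem \ref{thm:main} holds for all $\gamma$ near $2p-2$.
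\end{proposition}

\begin{proof}
Let $0\le f\in C_c^\infty(\dom)$ and $u=T(t)f$. Then $u$ is bounded and $Lu=T(t)Lf\in L^1(\dom)$. For $\varepsilon>0$, the functions $\psi=(u+\varepsilon)^{p/2}-\varepsilon^{p/2}$ and $\chi=(u+\varepsilon)^{p-1}-\varepsilon^{p-1}$ belong to $W^{1,2}_0(\dom)$. Hence
\[
\int\frac{\psi^2}{\rho^2}\lesssim\int|\nabla\psi|^2=\frac{p^2}{4(p-1)}\int\chi\,Lu.
\]
Letting $\varepsilon\downarrow0$ gives $\|\rho^{-2/p}u\|_p^p\lesssim\|u\|_p^{p-1}\|Lu\|_p\lesssim t^{-1}\|f\|_p^p$. Proposition \ref{prop:self} with $s=2/p$ and $\beta=0$ yields $\sigma_p>2/p$. The second bound follows from \eqref{eq:concave} with $p_1=\infty$ and $p_0\downarrow1$.
\end{proof}

\subsection{Lipschitz domains}
Let $d\ge2$. Put $s_p=\frac3p$ if $d\ge3$ and $s_p=\frac12+\frac2p$ if $d=2$. Recall that bounded Lipschitz domains satisfy \eqref{eq:Hardy}.

\begin{proposition}\label{prop:Lip}
Let $\dom$ be a bounded Lipschitz domain.
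\begin{enumerate}[$(1)$]
\item There is a $q>2$ such that $\sigma_p=1+\frac1p$ for $1<p\le q$. If $\dom$ is convex or $C^1$, then this holds for all $p\in(1,\infty)$.
\item For $p>2$ we have $\sigma_p>s_p$. The infimum of $\sigma_p$ over all bounded Lipschitz domains in $\R^d$ equals $s_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $h_R$ decreases in $R$ and vanishes for $R>\operatorname{diam}\dom$. So it suffices to check \eqref{eq:sigma} for small $R$ and small $r/R$.

\medskip
{\em Step 1: $\sigma_p\le1+\frac1p$.}
Let $\varphi>0$ be the first eigenfunction of $L$, with eigenvalue $\lambda_1$. Since $\varphi=e^{\lambda_1}T(1)\varphi$, Proposition \ref{prop:sigma} gives $\|\varphi\|_{L^p(\dom_r)}\lesssim r^s$ for $0<s<\sigma_p$. Choose $0\le\chi\in C_c^\infty(\dom)$ with $\chi=1$ on $\dom\setminus\dom_{r/2}$ and $|\Delta\chi|\lesssim r^{-2}$. As $|\dom_r|\lesssim r$, for small $r$ we have
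\[
1\lesssim\lambda_1\int\varphi\chi=-\int\varphi\,\Delta\chi\lesssim r^{s-2+1/p'}.
\]
Hence $s\le1+\frac1p$.

\medskip
{\em Step 2: The lower bound for $p\le q$.}
Let $\mu$ be harmonic measure for $\dom$ with a fixed pole, and let $dS$ be surface measure. We use two classical facts, valid for $\xi\in\partial\dom$ and small $R$.

First, by Dahlberg's theorem \cite{Dah} and Gehring's lemma \cite{Geh}, $d\mu=\psi\,dS$ and there is a $q>2$ such that, for $1<p\le q$,
\begin{equation}\label{eq:RH}
\int_{\partial\dom\cap B(\xi,R)}\psi^p\,dS\lesssim R^{d-1}\bar\psi^{\,p},\qquad\text{where }\bar\psi=R^{1-d}\mu(B(\xi,R)).
\end{equation}

Second, let $u(x)$ be the harmonic measure of $\dom\cap\partial B(\xi,R)$ in $\dom\cap B(\xi,R)$, seen from $x$. The boundary Harnack principle and the comparison between the Green function and harmonic measure (see \cite[Section 4]{JK82}) give a $c\in(0,\frac13)$ with
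\[
u(x)\lesssim\frac{\rho(x)^{2-d}\mu(B(x,2\rho(x)))}{R^{2-d}\mu(B(\xi,R))},\qquad x\in\dom\cap B(\xi,cR).
\]

For these $x$ we have $h_{2R}(x)\le u(x)$, so by Jensen's inequality
\[
h_{2R}(x)^p\lesssim\frac{\rho(x)^{p+1-d}}{R^p\,\bar\psi^{\,p}}\int_{\partial\dom\cap B(x,2\rho(x))}\psi(y)^p\,dS(y).
\]
In the integral, $y\in B(\xi,R)$ and $\rho(x)\le|x-y|<2\rho(x)$. Fubini's theorem and \eqref{eq:RH} therefore yield
\[
\int_{\dom_r\cap B(\xi,cR)}h_{2R}^p\,dx\lesssim\frac{r^{p+1}}{R^p\,\bar\psi^{\,p}}\int_{\partial\dom\cap B(\xi,R)}\psi^p\,dS\lesssim R^d(r/R)^{p+1}.
\]
For $r\le cR/2$, the set $\dom_r\cap B(z,2R)$ is covered by boundedly many balls $B(\xi,cR)$. Thus $\sigma_p\ge1+\frac1p$.

\medskip
{\em Step 3: Barriers.}
For $\vartheta\in(0,\pi)$ let $\mathcal C_\vartheta$ be the open circular cone of half-aperture $\vartheta$. It carries a positive harmonic function $\Phi_\vartheta$ which vanishes on the boundary and is homogeneous of some degree $\alpha(\vartheta)>0$. The function $\alpha$ is continuous, and $\alpha(\pi/2)=1$. In dimension two $\alpha(\vartheta)=\pi/(2\vartheta)$, and in dimension three $\alpha(\vartheta)\to0$ as $\vartheta\to\pi$.

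There are $\vartheta<\pi$ and $R_0>0$ such that, for each $\xi\in\partial\dom$, the set $\dom\cap B(\xi,R_0)$ lies in a copy of $\mathcal C_\vartheta$ with vertex $\xi$. Let $\vartheta'\in(\vartheta,\pi)$, and take $\xi$ nearest to $x$. On $\mathcal C_\vartheta$ we have $\Phi_{\vartheta'}(y)\eqsim|y|^{\alpha(\vartheta')}$. So the maximum principle in $\dom\cap B(\xi,R)$ gives $h_{2R}(x)\lesssim(\rho(x)/R)^{\alpha(\vartheta')}$ for $R<R_0$. Hence $\sigma_\infty\ge\alpha(\vartheta)$.

For convex and $C^1$-domains any $\vartheta>\pi/2$ is admissible. Then $\sigma_\infty\ge1$, and Proposition \ref{prop:Hardy} completes the proof of (1). In general $\sigma_\infty>0$, and $\sigma_\infty>\frac12$ if $d=2$. Since $\sigma_2=\frac32$, \eqref{eq:concave} gives
\[
\sigma_p\ge\tfrac3p+\big(1-\tfrac2p\big)\sigma_\infty>s_p,\qquad p>2.
\]

\medskip
{\em Step 4: Sharpness.}
Let $n=\min\{d,3\}$ and write $x=(x',x'')\in\R^n\times\R^{d-n}$. With $\mathcal C_\vartheta\subseteq\R^n$, consider the Lipschitz domain
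\[
\dom=(\mathcal C_\vartheta\cap B(0,4))\times(-4,4)^{d-n}.
\]
For $x\in\dom\cap B(0,1)$, the maximum principle in $\dom\cap B(x,1)$ gives $\Phi_\vartheta(x')\lesssim h_1(x)$. Moreover $\rho(x)\le|x'|$. Integrating over $\{|x'|<r\}$ gives $\|h_1\|_{L^p(\dom_r\cap B(0,1))}\gtrsim r^{\alpha(\vartheta)+n/p}$ for small $r$. Hence $\sigma_p\le\alpha(\vartheta)+\frac np$, and this tends to $s_p$ as $\vartheta\to\pi$.
\end{proof}

The next result describes when the conclusion of \cite[Theorem 1.1]{LV} holds on a given Lipschitz domain, for $\gamma$ outside the $A_p$-range.

\begin{corollary}\label{cor:Lip}
Let $\dom$ be a bounded Lipschitz domain and $\gamma\in(p-1,2p-1)$. Let $B=\Delta$ on $L^p(\dom,w_\gamma)$ with $D(B)=W^{2,p}_{\Dir}(\dom,w_\gamma)$. Then $B$ generates a $C_0$-semigroup if and only if $\gamma,\gamma-2p\in I_p$. In this case, for every $k\in\N_0$, the operator $-\Delta$ on $W^{k,p}(\dom,w_{\gamma+kp};X)$ with domain $W^{k+2,p}_{\Dir}(\dom,w_{\gamma+kp};X)$ is invertible and has a bounded $H^\infty$-calculus of angle zero.
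\end{corollary}

\begin{proof}
If $\gamma,\gamma-2p\in I_p$, then all assertions follow from Theorem \ref{thm:calc} and \eqref{eq:KW}.

Conversely, suppose that $B$ generates a $C_0$-semigroup. We first show that $\gamma\in I_p$. For $p\ge2$ this follows from $\sigma_{p'}=1+\frac1{p'}$. For $p<2$ we have $\sigma_p=1+\frac1p$, so $\gamma-2p\in I_p$. By Theorem \ref{thm:calc}, the heat semigroup then acts on $K^{2,p}_{\gamma-2p}=D(B)$. For $f\in C_c^\infty(\dom)$, the function $T(\cdot)f$ is therefore a classical solution of $u'=Bu$, and so $T(t)f=e^{tB}f$. Thus the heat semigroup acts on $L^p(\dom,w_\gamma)$, and $\gamma\in I_p$ by Remark \ref{rem:bounded}.

Now $B\subseteq\DD$ by \eqref{eq:minimal}. Both operators are generators, so $B=\DD$. Remark \ref{rem:bounded} gives $\gamma-2p\in I_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lip}]
We have $s_p<1+\frac1p$ exactly when $p>2$. So by Proposition \ref{prop:Lip}, a number $s$ satisfies $s<\sigma_p(\dom)$ for all bounded Lipschitz domains if and only if $s<1+\frac1p$ and $s\le s_p$. Applying this to $p$ and $p'$, we get
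\[
\bigcap_\dom I_p(\dom)=(-p-1,2p-1)\cap[-ps_p,\,ps_{p'}]=J_p.
\]
Now (1) follows from Theorem \ref{thm:main}, (2) from Corollary \ref{cor:Lip}, and (3) from Proposition \ref{prop:Lip}(1).
\end{proof}

\subsection{Simply connected planar domains}\label{subs:plane}
Let $\dom\subsetneq\C$ be simply connected. Then \eqref{eq:Hardy} holds by \cite{Anc}, and Beurling's projection theorem (see \cite{GM}) gives
\begin{equation}\label{eq:Beurling}
h_R(x)\le C(\rho(x)/R)^{1/2}
\end{equation}
with an absolute constant. By Proposition \ref{prop:Hardy},
\[
\big(-\tfrac{p+3}2,\ 2p-\tfrac32\big)\subseteq I_p.
\]

More information can be obtained from conformal maps. We call $q\in(2,4)$ a \emph{Brennan exponent} if there is a constant $C_q$ such that
\begin{equation}\label{eq:Brennan}
\int_\dom|\varphi'|^q\,dx\le C_q\,\rho(y)^{2-q}
\end{equation}
for all simply connected $\dom\subsetneq\C$, all $y\in\dom$, and all conformal maps $\varphi$ of $\dom$ onto the unit disc with $\varphi(y)=0$.

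\begin{proposition}\label{prop:Brennan}
Let $q$ be a Brennan exponent and let $\dom\subsetneq\C$ be simply connected. Then $\sigma_q\ge1$. Consequently, for $q'<p<q$, both the calculus and the domain description in Theorem \ref{thm:main} hold with $\gamma=p$.
\end{proposition}

\begin{proof}
The Green function is $g(x,y)=-\frac1{2\pi}\log|\varphi(x)|$, with $\varphi$ as above. If $\rho(x)\le\rho(y)/2$, then Koebe's theorems give $|\varphi(x)|\ge c$ and $g(x,y)\lesssim1-|\varphi(x)|\lesssim\rho(x)|\varphi'(x)|$. By \eqref{eq:Brennan},
\begin{equation}\label{eq:Green}
\|g(\cdot,y)\|_{L^q(\dom_r)}\lesssim r\,\rho(y)^{2/q-1},\qquad r\le\rho(y)/2.
\end{equation}

All constants are independent of $\dom$, so it suffices to check \eqref{eq:sigma} for $R=1$. Let $4r\le\delta\le1$, and put
\[
F=\{y\in\dom:|y-z|\le2,\ \rho(y)\ge\delta\},\qquad F'=\{y\in\dom:|y-z|\le3,\ \rho(y)\ge\delta/2\}.
\]
The expected occupation time $V=\int_{F'}g(\cdot,y)\,dy$ is at least $c\delta^2$ on $F$. By the strong Markov property, the probability of hitting $F$ from $x$ before time $\tau$ is at most $C\delta^{-2}V(x)$.

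Consider a path from $x\in B(z,1)$ which leaves $B(x,1)$ before time $\tau$ without hitting $F$. Up to that moment it stays in $\dom_\delta$, and it survives at least $\lfloor1/(\Lambda\delta)\rfloor$ successive displacements of length $\Lambda\delta$. For a large absolute constant $\Lambda$, each of these has conditional probability at most $\frac12$ by \eqref{eq:Beurling}. Thus $h_1\lesssim\delta^{-2}V+e^{-c/\delta}$ on $B(z,1)$. By \eqref{eq:Green} and Minkowski's inequality,
\[
\|h_1\|_{L^q(\dom_r\cap B(z,1))}\lesssim\delta^{-3}r+e^{-c/\delta}.
\]
Taking $\delta=r^\varepsilon$ with $\varepsilon>0$ arbitrarily small shows that $\sigma_q\ge1$.

By Proposition \ref{prop:Hardy} and \eqref{eq:concave}, $\sigma_p>1$ for all $p<q$. So $\pm p\in I_p$ if $q'<p<q$.
\end{proof}

\begin{remark}
That every $q\in(2,4)$ is a Brennan exponent is one of the equivalent forms of Brennan's conjecture (see \cite{Ber}). A proof of the conjecture is given in the recent preprint \cite{OAI}; see also \cite{BIPS}. Granting that result, which is used nowhere else in this paper, Proposition \ref{prop:Brennan} applies to all $p\in(\frac43,4)$. This interval cannot be enlarged, since Step 4 in the proof of Proposition \ref{prop:Lip} gives $\sigma_p\le\frac12+\frac2p$ for a slit disc.
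\end{remark}

\end{document}
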